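\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\Cd}{\mathbb{C}^{\boldsymbol{d}}}
\newcommand{\PN}{(\mathbb{P}^1_{\mathbb{R}})^N}
\newcommand{\ZZ}{Z_{\varphi}^{(N)}(D;\boldsymbol{s})}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Koba-Nielsen local zeta functions, largest gaps, and an elementary proof of the polar locus criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Koba-Nielsen local zeta function is an integral, over a polyhedron $D\subset\mathbb{R}^N$, of a product of complex powers of the distances between the points $0,1,x_1,\dots,x_N$. Its candidate polar hyperplanes are attached to certain subspaces $Z$. Veys and Z\'u\~niga-Galindo proved, by embedded resolution, that $Z$ gives a true pole exactly when $\dim(Z\cap D)=\dim Z$. We give a short, self-contained proof, for bounded and unbounded $D$ at once. Cutting a configuration of points repeatedly at its largest gap turns the integral into a sum of monomial integrals over cubes. Each candidate is then decided by looking at one explicit value of the parameters. The argument also yields the meromorphic continuation, the independence of the convergence conditions, and an exact criterion for each individual test function.
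\end{abstract}

\section{Introduction}

Selberg's integral, the Mehta integral and the open string amplitudes of genus zero are all built from powers of the distances between points on a line. Veys and Z\'u\~niga-Galindo \cite{VZ} treat them together by means of the \emph{generalized Koba-Nielsen local zeta functions}
\begin{equation}\label{zeta}
\ZZ:=\int\limits_D\varphi(x)\prod_{i=1}^N|x_i|^{s_{0i}}\,|1-x_i|^{s_{i(N+1)}}\prod_{1\le i<j\le N}|x_i-x_j|^{s_{ij}}\,dx .
\end{equation}
Here $N\geq 1$, $\bs=(s_{ij})\in\Cd$ and $\boldsymbol{d}=N(N+3)/2$. The domain $D$ is an $N$-dimensional polyhedron cut out by some (possibly none) of the inequalities $x_i\ge0$, $x_i\le 0$, $x_i\ge1$, $x_i\le1$, $x_i\ge x_j$. As in \cite{VZ}, the letter $D$ also stands for the closure of this polyhedron in $\PN$. The complex-valued function $\varphi$ is smooth on that closure; constants and Schwartz functions are examples.

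\smallskip
For $D=\mathbb{R}^N$ and $\varphi\equiv1$, the meromorphic continuation of (\ref{zeta}) was obtained in \cite{BVZ} from an embedded resolution. This gives $2^{N+2}-N-4$ convergence conditions, each attached to a subspace $Z$ of $\PN$. The main theorem of \cite{VZ} states that $Z$ contributes to the polar locus of $\ZZ$ precisely when $\dim(Z\cap D)=\dim Z$. The proof there starts from the resolution and the results of \cite{BVZ}, and follows the strict transform of $D$ through the blow-ups. It also needs the independence of the convergence conditions, which is checked by a long computation with separate cases at finite distance and at infinity.

We prove the same theorem using only one explicit change of variables and integration by parts. No result of \cite{VZ} or \cite{BVZ} is assumed, and neither a resolution theorem nor a partition of unity is needed. Two observations make the proof short. First, one can give an exponent to the trivial factor $|1-0|$ in such a way that all convergence conditions, including those at infinity, take the same form. Their independence then comes down to the concavity of one quadratic polynomial. Second, cutting at the largest gap divides $D$ itself into cubes on which the integrand is a monomial times a smooth function. The subspaces that do not contribute never appear in these cubes, so nothing has to be eliminated afterwards.

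\smallskip
The tools have a history. Splitting an integral according to the relative sizes of its variables is the method of Hepp \cite{Hepp}. Our sectors are indexed by nested families, like those of Speer \cite{Speer}; see \cite{SS} for an account of both. Our coordinates are close to the charts of \cite{DP} and \cite{Brown}. Apart from \cite{VZ}, the closest work is that of Sussman \cite{Sussman}, who treats the standard simplex by blowing it up to an associahedron. His Theorem 1.1 is a sum over the same bracketings that we use, and he observes that positivity prevents the residues from vanishing. Finally, the symmetric convergence conditions are, for $-\bs$, the rank inequalities of Edmonds' spanning tree polytope \cite{Edmonds} of a complete graph. In that form their independence is a known fact about facets; see \cite{Panzer}, where such facets are related to poles of Feynman integrals. We prove it directly.

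\smallskip
Section \ref{prelim} sets up the notation and the change of variables. Section \ref{main} proves the two main results of \cite{VZ}, stated here as Proposition \ref{independence} and Theorem \ref{maintheorem}. The remaining sections are not needed for that proof. Section \ref{applications} restates the criterion in terms of a partial order, and Section \ref{extension} sharpens it to a criterion for a prescribed $\varphi$. We do not discuss the partial extension to other hyperplane arrangements in \cite[Section 5]{VZ}.

\section{Preliminaries}\label{prelim}

\subsection{Subspaces and convergence conditions}

Put $V:=\{0,1,\dots,N+1\}$, $x_0:=0$ and $x_{N+1}:=1$. For $I\subset V$ set
\[
\lambda_I=\lambda_I(\bs):=|I|-1+\sum_{i,j\in I,\ i<j}s_{ij},
\]
where the extra exponent $s_{0(N+1)}$ is \emph{defined} by the equation
\begin{equation}\label{normalization}
\lambda_V=0 .
\end{equation}
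Thus $\Cd$ is the space of all families $(s_{ij})_{0\le i<j\le N+1}$ satisfying (\ref{normalization}). Since $|x_0-x_{N+1}|=1$, the integrand of (\ref{zeta}) is $\varphi\prod_{i<j}|x_i-x_j|^{s_{ij}}$, with the product over all pairs in $V$.

Let $\cI$ be the family of the $2^{N+2}-N-4$ proper subsets $I\subset V$ with $|I|\ge2$. We attach a subspace $Z_I\subset\PN$ to each of them.
\begin{itemize}
\item If $\{0,N+1\}\not\subset I$, we call $I$ \emph{affine}. Then $Z_I$ is the closure of $\{x\in\mathbb{R}^N\mid x_i=x_j\text{ for }i,j\in I\}$. Let $Z_I^\circ$ consist of the points of $Z_I\cap\mathbb{R}^N$ with no other equality among $x_0,\dots,x_{N+1}$.
\item If $\{0,N+1\}\subset I$, we say that $I$ is \emph{at infinity}. Then $Z_I:=\{x_k=\infty\text{ for }k\notin I\}$. Let $Z_I^\circ$ consist of the points of $Z_I$ where the $x_i$, $i\in I$, are finite and distinct.
\end{itemize}
In both cases $\dim(Z_I\setminus Z_I^\circ)<\dim Z_I$, with $\dim\emptyset=-1$. For $I$ at infinity, (\ref{normalization}) gives
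\[
\lambda_I=\lambda_I-\lambda_V=-|V\setminus I|-\sum_{i<j,\ \{i,j\}\not\subset I}s_{ij}.
\]
So the $Z_I$ are exactly the subspaces of \cite[Section 2.1]{VZ}, and $\re\lambda_I>0$ is the condition attached to $Z_I$ in \cite[Section 2.3]{VZ}. We write
\[
H_I:=\{\bs\in\Cd\mid\lambda_I(\bs)=0\},\qquad
\cI_D:=\{I\in\cI\mid\dim(Z_I\cap D)=\dim Z_I\}.
\]

\subsection{Cutting at the largest gap}

A \emph{chamber} is a nonempty subset of $\mathbb{R}^N$ of the form
\[
C=\{x_{v_0}<x_{v_1}<\dots<x_{v_{N+1}}\},
\]
where $v_0,\dots,v_{N+1}$ is an ordering of $V$. Its \emph{gaps} are the $N+1$ differences $x_{v_a}-x_{v_{a-1}}$. Its \emph{intervals} are the subsets of $V$ that are consecutive in this ordering.

Cut $V$ in two at one of its gaps, cut each part at one of its own gaps, and continue until only single points remain. We call such a system of cuts a \emph{bracketing}, and the $N+1$ intervals that get cut its \emph{pieces}. Two pieces are either disjoint or nested. Let $g_K$ be the gap at which the piece $K$ is cut; every gap is $g_K$ for exactly one $K$. For a piece $K\ne V$, let $K^+$ be the piece whose cut produced $K$.

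The \emph{sector} $S$ of the bracketing is the set of $x\in C$ for which every piece is cut at its unique largest gap. Writing $\cT_S\subset\cI$ for the set of the $N$ pieces other than $V$, we have
\[
S=\{x\in C\mid t_K<1\text{ for all }K\in\cT_S\},\qquad\text{where } t_K:=g_K/g_{K^+}.
\]
The sectors of $C$ are disjoint, and they cover all points of $C$ whose gaps are distinct. Hence $D$ is the disjoint union of finitely many sectors and a set of measure zero, and it is the union of the closures of these sectors.

The $t_K$ can be prescribed freely in $(0,1)$. They determine the gaps up to a common factor, which is fixed by $x_{N+1}-x_0=1$. So $t\mapsto x$ is a diffeomorphism $\pi_S:(0,1)^N\to S$.

\begin{lemma}\label{chart}
The map $\pi_S$ extends to a smooth map $[0,1]^N\to\PN$, and
\begin{equation}\label{monomial}
\prod_{i<j}|x_i-x_j|^{s_{ij}}\,dx=U_S(t,\bs)\prod_{K\in\cT_S}t_K^{\lambda_K-1}\,dt_K .
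\end{equation}
Here $U_S=\prod_{i<j}u_{ij}(t)^{s_{ij}}$, where the $u_{ij}$ are polynomials with $u_{ij}\ge1$ on $[0,1]^N$.
\end{lemma}

\begin{proof}
For every piece $L$ we have $g_L=g_V\prod_{K\in\cT_S,\,K\supset L}t_K$. Given $i<j$, let $L$ be the smallest piece containing both. The distance $|x_i-x_j|$ is the sum of the gaps between $i$ and $j$. One of these is $g_L$, and the others belong to pieces inside $L$. Therefore
\begin{equation}\label{distance}
|x_i-x_j|=g_V\,u_{ij}\,m_{ij},\qquad m_{ij}:=\prod_{K\in\cT_S,\ K\ni i,j}t_K,
\end{equation}
where $u_{ij}$ is $1$ plus a sum of monomials in $t$. In particular
\[
x_i=\frac{x_i-x_0}{x_{N+1}-x_0}=\pm\frac{u_{0i}\,m_{0i}}{u_{0(N+1)}\,m_{0(N+1)}},
\]
with a sign that is constant on $S$. The pieces containing $0$ form a chain, so one of the monomials $m_{0i}$, $m_{0(N+1)}$ divides the other. Hence $x_i$ or $1/x_i$ is smooth on the closed cube, and $\pi_S$ extends.

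To find the Jacobian, introduce a variable $r>0$ and put $y=r\cdot(x_1,\dots,x_N,1)$, so that $dy=r^N\,dr\,dx$. The $N+1$ numbers $h_L=rg_L$ are the successive differences of $0,y_1,\dots,y_{N+1}$, taken in increasing order, so also $dy=\prod_Ldh_L$. The substitution $\log h_L=\log h_V+\sum_{K\in\cT_S,\,K\supset L}\log t_K$ is unitriangular, and $\log h_V-\log r$ depends only on $t$. Thus
\[
r^N\,dr\,dx=\prod_Lh_L\cdot\frac{dr}{r}\prod_{K\in\cT_S}\frac{dt_K}{t_K}.
\]
Since a piece $K$ contains $|K|-1$ gaps, this gives
\[
dx=\prod_Lg_L\prod_{K\in\cT_S}\frac{dt_K}{t_K}=g_V^{N+1}\prod_{K\in\cT_S}t_K^{|K|-1}\,\frac{dt_K}{t_K}.
\]
Combine this with (\ref{distance}). The total exponent of $t_K$ is $\lambda_K-1$, and that of $g_V$ is $\lambda_V=0$.
\end{proof}

\begin{example}
Take $N=2$, the chamber $0<x_1<1<x_2$, and the bracketing $((0\,1)\,3)\,2$. The coordinates are $t=t_{\{0,1\}}=x_1/(1-x_1)$ and $w=t_{\{0,1,3\}}=(1-x_1)/(x_2-1)$, so
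\[
x_1=\frac{t}{1+t},\qquad x_2=1+\frac1{w(1+t)},\qquad dx=\frac{dt\,dw}{w^2(1+t)^3}.
\]
The side $t=0$ maps into $Z_{\{0,1\}}=\{x_1=0\}$, and the side $w=0$ into $Z_{\{0,1,3\}}=\{x_2=\infty\}$.
\end{example}

The dimension condition singles out the sets that occur as pieces.

\begin{lemma}\label{pieces}
For $I\in\cI$ the following are equivalent:

\noindent{\rm(a)} $\dim(Z_I\cap D)=\dim Z_I$;

\noindent{\rm(b)} $I\in\cT_S$ for some sector $S\subset D$;

\noindent{\rm(c)} $I$ is an interval of some chamber $C\subset D$.
\end{lemma}

\begin{proof}
Assume (a). Then $D$ contains a point $p\in Z_I^\circ$, and $p$ lies in the closure of a sector $S\subset D$. As $x\to p$ in $S$,
\begin{equation}\label{ratio}
\rho(x):=\frac{\max_{i,j\in I}|x_i-x_j|}{\min_{i\in I,\,k\notin I}|x_i-x_k|}\longrightarrow0 .
\end{equation}
Indeed, for affine $I$ the numerator tends to $0$ and the denominator to a positive number. For $I$ at infinity the numerator is bounded and the denominator tends to $\infty$. Choose $x\in S$ with $\rho(x)<1$. Then $I$ is an interval, and each gap inside $I$ is smaller than each gap bordering $I$. The smallest piece $L\supset I$ is cut at a gap inside $I$. As this is the largest gap of $L$, the piece $L$ contains no gap bordering $I$. So $L=I$, which gives (b).

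Pieces are intervals, so (b) implies (c).

Assume (c). If $I$ is affine, consider the points where the gaps of $C$ inside $I$ vanish and its other gaps are positive. If $I$ is at infinity, consider the points of $Z_I^\circ$ where the $x_i$, $i\in I$, are ordered as in $C$; they are reached from $C$ by sending the coordinates before $I$ to $-\infty$ and those after $I$ to $+\infty$. In both cases we get a nonempty open subset of $Z_I$ in the closure of $C$. This gives (a).
\end{proof}

\subsection{Meromorphic continuation}

The next lemma is classical, cf. \cite[Chap. I, \S3]{GS}.

\begin{lemma}\label{cube}
Let $F(t,\bs)$ be smooth on $[0,1]^N\times\Cd$ and holomorphic in $\bs$. For $\re z_1,\dots,\re z_N>0$ put
\[
J(z,\bs):=\int_{[0,1]^N}F(t,\bs)\prod_{k=1}^Nt_k^{z_k-1}\,dt_k .
\]
{\rm(i)} The quotient $J/\prod_k\Gamma(z_k)$ extends to an entire function of $(z,\bs)$.

\noindent{\rm(ii)} The function $z_1J$ is holomorphic for $\re z_1>-1$ and $\re z_2,\dots,\re z_N>0$. At $z_1=0$ it equals $\int F|_{t_1=0}\prod_{k\ge2}t_k^{z_k-1}dt_k$.
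\end{lemma}

\begin{proof}
In one variable, $z\int_0^1f(t)t^{z-1}dt=f(1)-\int_0^1f'(t)t^z\,dt$. The right side is holomorphic for $\re z>-1$ and equals $f(0)$ at $z=0$. Applied to $t_1$, this gives (ii). Applied $n$ times to each variable, it shows that $J\prod_kz_k(z_k+1)\cdots(z_k+n-1)$ is holomorphic where all $\re z_k>-n$. Dividing by $\prod_k\Gamma(z_k+n)$ gives (i), since $n$ is arbitrary.
\end{proof}

\begin{proposition}\label{continuation}
The integral {\rm(\ref{zeta})} converges absolutely on the nonempty convex open set where $\re\lambda_K>0$ for all $K\in\cI_D$. It continues meromorphically to $\Cd$, and there is an entire function $G_\varphi$ such that
\begin{equation}\label{gamma}
\ZZ=G_\varphi(\bs)\prod_{K\in\cI_D}\Gamma(\lambda_K(\bs)).
\end{equation}
\end{proposition}

\begin{proof}
If all $s_{ij}$ equal $-2/(N+2)$, then $\lambda_K=(|K|-1)\bigl(1-\frac{|K|}{N+2}\bigr)$. This is zero for $K=V$ and positive for $K\in\cI$, so the set is nonempty. By Lemma \ref{chart},
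\begin{equation}\label{sum}
\ZZ=\sum_{S\subset D}\ \int_{[0,1]^N}\varphi(\pi_S(t))\,U_S(t,\bs)\prod_{K\in\cT_S}t_K^{\lambda_K-1}\,dt_K .
\end{equation}
By Lemma \ref{pieces}, every $\cT_S$ in this sum is contained in $\cI_D$. Now apply Lemma \ref{cube}(i) to each term, and recall that $1/\Gamma$ is entire.
\end{proof}

\section{The main results}\label{main}

\begin{proposition}[{cf. \cite[Proposition 3.1]{VZ}}]\label{independence}
For every $I\in\cI$ there is a real point $Q_I\in H_I$ with $\lambda_K(Q_I)>0$ for all $K\in\cI\setminus\{I\}$. In particular, none of the conditions $\re\lambda_I>0$ follows from the others.
\end{proposition}

The point $Q_I$ is written down in Subsection \ref{independenceproof}.

In \cite{VZ} the integral is viewed as a distribution in $\varphi$. Accordingly, we say that $Z_I$ \emph{contributes to the polar locus} if $H_I$ lies in the polar locus of $\ZZ$ for some $\varphi$.

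\begin{theorem}[{\cite[Theorem 3.2]{VZ}}]\label{maintheorem}
The subspaces $Z_I$ that contribute to the polar locus of $\ZZ$ are exactly those with $\dim(Z_I\cap D)=\dim Z_I$.
\end{theorem}

\begin{example}
Let $N=2$ and $D=\{0\le x_1\le x_2\}$. The chambers in $D$ correspond to the orderings $0123$, $0132$ and $0312$. Of the ten sets in $\cI$, only $\{0,2\}$ and $\{0,2,3\}$ are intervals in none of them. So all subspaces contribute except $\{x_2=0\}$ and $\{x_1=\infty\}$, as found in \cite[Example 3.4]{VZ}.
\end{example}

The next two propositions are the two halves of the theorem.

\begin{proposition}\label{if}
Let $I\in\cI_D$. Then $H_I$ lies in the polar locus of $\ZZ$ for every $\varphi$ that is positive on $D$, in particular for $\varphi\equiv1$.
\end{proposition}

\begin{proof}
Let $W_I$ be the open subset of $H_I$ where $\re\lambda_K>0$ for all $K\in\cI\setminus\{I\}$. It contains $Q_I$. Near a point of $W_I$, the terms of (\ref{sum}) with $I\notin\cT_S$ are holomorphic, and Lemma \ref{cube}(ii) applies to the others. So $\lambda_I\ZZ$ is holomorphic near $W_I$, and on $W_I$ it equals
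\begin{equation}\label{residue}
R(\bs):=\sum_{\substack{S\subset D\\ I\in\cT_S}}\ \int_{\{t_I=0\}}\varphi(\pi_S(t))\,U_S(t,\bs)\prod_{K\in\cT_S\setminus\{I\}}t_K^{\lambda_K-1}\,dt_K .
\end{equation}
The sum is nonempty by Lemma \ref{pieces}, and at the real point $Q_I$ every term is positive. Thus $R(Q_I)\ne0$. On the other hand, (\ref{gamma}) gives
\begin{equation}\label{RG}
R=G_\varphi\prod_{K\in\cI_D\setminus\{I\}}\Gamma(\lambda_K)\qquad\text{on }W_I .
\end{equation}
Hence $G_\varphi$ is not identically zero on $H_I$. As $\Gamma$ has no zeros, the pole of $\Gamma(\lambda_I)$ along $H_I$ survives in (\ref{gamma}).
\end{proof}

\begin{proposition}\label{onlyif}
Let $I\in\cI\setminus\cI_D$. Then there is no $\varphi$ for which $H_I$ lies in the polar locus of $\ZZ$.
\end{proposition}

\begin{proof}
Every factor of (\ref{gamma}) is holomorphic at the point $Q_I\in H_I$.
\end{proof}

\begin{remark}
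For $I\notin\cI_D$, no translate of $H_I$ is polar either. Indeed, written in the variables of (\ref{zeta}), distinct forms $\lambda_K$, $K\in\cI$, involve distinct sets of variables. So no factor of (\ref{gamma}) has a polar hyperplane parallel to $H_I$.
\end{remark}

\subsection{Proof of Proposition \ref{independence}}\label{independenceproof}

Put $n=|I|$ and $q=|V\setminus I|+1$. Define $Q_I$ by
\[
s_{ij}=-\frac2n,\qquad s_{ij}=-\frac2{nq},\qquad s_{ij}=-\frac2q,
\]
according as two, one or none of $i,j$ lie in $I$. If $K\subset V$ has $a$ elements in $I$ and $b$ elements outside $I$, then $0\le a\le n$, $0\le b\le q-1$, and $\lambda_K(Q_I)$ equals
\[
f(a,b):=a+b-1-\frac{a(a-1)}n-\frac{2ab}{nq}-\frac{b(b-1)}q .
\]
We have
\[
f(a,0)=\frac{(a-1)(n-a)}n,\quad f(0,b)=\frac{(b-1)(q-b)}q,\quad f(n,b)=\frac{b(q-1-b)}q .
\]
So $\lambda_V=f(n,q-1)=0$, as (\ref{normalization}) requires, and $\lambda_I=f(n,0)=0$. Let $K\in\cI\setminus\{I\}$. If $b=0$, $a=0$ or $a=n$, the three formulas show that $\lambda_K>0$. Otherwise $0<a<n$ and $b\ge1$. Then $f(0,b)\ge0$ and $f(n,b)\ge0$, and $f$ is strictly concave in $a$. Hence $f(a,b)>0$. \qed

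\medskip
The proof of Theorem \ref{maintheorem} is now complete.

\section{Applications}\label{applications}

\subsection{Reading the poles from the inequalities}

For $i,j\in V$ write $i\preceq j$ if $x_i\le x_j$ on $D\cap\mathbb{R}^N$. This is a partial order because $\dim D=N$, and its linear extensions correspond to the chambers in $D$. Call $I$ \emph{convex} if $i\preceq k\preceq j$ and $i,j\in I$ imply $k\in I$. (Convex subsets play a similar role for Galashin's poset associahedra \cite{Galashin}.)

\begin{proposition}
For $I\in\cI$, the subspace $Z_I$ contributes to the polar locus if and only if $I$ is convex.
\end{proposition}

\begin{proof}
We use condition (c) of Lemma \ref{pieces}. An interval of a linear extension is convex. Conversely, let $I$ be convex, and let $A$ be the set of elements outside $I$ that lie below some element of $I$. Both $A$ and $A\cup I$ are closed downwards. So there is a linear extension that lists $A$ first, then $I$, then the rest.
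\end{proof}

\subsection{The simplex and the cube}

For $D=\{0\le x_1\le\dots\le x_N\le1\}$ the order is total. The contributing sets are the $N(N+3)/2$ intervals $\{i,i+1,\dots,j\}\neq V$ with $i<j$. Formula (\ref{sum}) and Lemma \ref{cube}(i) give the expansion of \cite[Theorem 1.1]{Sussman}, without the shifts by vanishing orders of $\varphi$. For $D=[0,1]^N$ the only relations are $0\preceq i\preceq N+1$, so exactly the affine sets contribute. Both lists agree with \cite[Section 4.1]{VZ}.

\section{Extension to a prescribed test function}\label{extension}

Formula (\ref{residue}) also settles the question for each single $\varphi$, which may change sign or take complex values.

\begin{theorem}
Let $I\in\cI$ and let $\varphi$ be smooth on $D$. Then $H_I$ lies in the polar locus of $\ZZ$ if and only if $\varphi$ is not identically zero on $Z_I^\circ\cap D$.
\end{theorem}

\begin{proof}
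The proof that (a) implies (b) in Lemma \ref{pieces} used only one point of $Z_I^\circ\cap D$. So if $I\notin\cI_D$, this set is empty and Proposition \ref{onlyif} applies. Let $I\in\cI_D$. By (\ref{gamma}) and (\ref{RG}), $H_I$ is polar if and only if $R\not\equiv0$ on $W_I$.

By (\ref{distance}) we have $|x_i-x_j|=u_{ij}m_{ij}/(u_{0(N+1)}m_{0(N+1)})$. Hence, for $S$ as in (\ref{residue}), $\pi_S$ maps the points with $t_I=0$ and all other $t_K>0$ into $Z_I^\circ\cap D$. So $R\equiv0$ if $\varphi$ vanishes on that set.

For the converse, (\ref{residue}) shows that $R(Q_I)=\int\varphi\,d\mu$, where $\mu$ is a finite positive measure on $Z_I^\circ\cap D$ that does not depend on $\varphi$. Every $p\in Z_I^\circ\cap D$ lies in the support of $\mu$. To see this, take $S$ as in (\ref{ratio}). The gap $g_{I^+}$ borders $I$, so $t_I\le\rho(x)\to0$ as $x\to p$ in $S$. By compactness of the cube, $p$ is the image of a point of the face $\{t_I=0\}$.

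Let $P$ be the set of pairs $\{i,j\}\ne\{0,N+1\}$ that are not contained in $I$ if $I$ is affine, and that are contained in $I$ if $I$ is at infinity. These pairs index the variables of (\ref{zeta}) on which $\lambda_I$ does not depend. The map
\[
\ell:Z_I^\circ\to\mathbb{R}^P,\qquad \ell(x)=(\log|x_i-x_j|)_{\{i,j\}\in P},
\]
is continuous. It is also injective: a coordinate $x_i$ is either constant on $Z_I$, or both $\{0,i\}$ and $\{i,N+1\}$ lie in $P$, and $|x_i|$ and $|1-x_i|$ determine $x_i$.

For $\tau\in\mathbb{R}^P$, add $\sqrt{-1}\,\tau$ to the corresponding variables of (\ref{zeta}) at $Q_I$. The resulting point lies in $W_I$, and (\ref{monomial}) gets multiplied by $e^{\sqrt{-1}\langle\tau,\ell(x)\rangle}$. Letting $t_I\to0$, we find
\[
R(Q_I+\sqrt{-1}\,\tau)=\int e^{\sqrt{-1}\langle\tau,\ell(x)\rangle}\varphi(x)\,d\mu(x).
\]
If $R\equiv0$, then the finite complex measure $\ell_*(\varphi\mu)$ has zero Fourier transform, so it is zero. Since $\ell$ is continuous and injective, $\varphi\mu$ vanishes on every compact subset of $Z_I^\circ$, hence $\varphi\mu=0$. So the continuous function $\varphi$ vanishes on the support of $\mu$, which contains $Z_I^\circ\cap D$.
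\end{proof}

\end{document}
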